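\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\MA}{\mathrm{MA}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\cov}{cov}
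\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Net}{Net}

\title{Where Martin's axiom cannot first fail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(\m\) be the least cardinal at which Martin's axiom fails. Fremlin and Miller proved
that \(\m\) has uncountable cofinality, and Kunen showed in 1988 that it can be singular of
cofinality \(\omega_1\). The case of larger cofinalities was left open. We prove that
Martin's axiom is compact at such cardinals: if \(\theta\) is singular,
\(\cf(\theta)>\omega_1\) and the axiom holds below \(\theta\), then it holds at
\(\theta\), provided that \(\theta\) satisfies a weak covering condition. The condition
follows from Shelah's weak hypothesis. It holds if \(0^\sharp\) does not exist, it holds in
every ccc extension of a model of GCH, and for some \(\theta\) it is a theorem of ZFC.

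It follows that, over a model of GCH, the values which ccc forcing can give to \(\m\) are
exactly the uncountable regular cardinals and the cardinals of cofinality \(\omega_1\).
It also follows in ZFC that \(\m\neq\aleph_{\omega_{\omega_2}}\).
\end{abstract}

\section*{Introduction}

Martin's axiom comes in degrees. For a cardinal \(\kappa\), the principle \(\MA_\kappa\)
says that any \(\kappa\) many dense subsets of a ccc poset can be met by a filter, and the
least \(\kappa\) for which this is false is the \emph{Martin number} \(\m\). Each fragment
of the axiom has a number of its own, and one of the first things to ask about such a number
is which cardinals it can be. The iteration of Solovay and Tennenbaum~\cite{ST} supplies
the regular values, so the question is really about singular ones.

Here the fragments differ sharply. By a theorem of Bell~\cite{Bell}, the axiom for
\(\sigma\)-centred posets first fails at the pseudo-intersection number \(\mathfrak p\),
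which is regular. At the other extreme is the grounded Martin's axiom of
Habi\v{c}~\cite[chapter~2]{Habic}, in which the posets are required to come from a ccc
ground model. Over a model of GCH it can be forced together with a singular continuum of
any uncountable cofinality, so its first failure may occur at any such cardinal.

For the full axiom two things were known. Fremlin and Miller proved that
\(\cf(\m)>\omega\) (see~\cite[41C(d)]{Fremlin}), and Kunen~\cite{Kunen} showed that \(\m\)
can be any singular cardinal of cofinality \(\omega_1\). Whether one can have
\(\omega_1<\cf(\m)<\m\) remained open; the problem is recorded by Landver~\cite{Landver}.
One might expect the solution to be a better iteration. We shall instead prove a
compactness theorem, which shows that over a model of GCH there is no such iteration. Its
only additional hypothesis is the following.

\begin{definition*}
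A singular cardinal \(\theta\) is \emph{tame} if there is an infinite cardinal
\(\nu<\theta\) with the following property: for every \(\mu<\theta\) there is a family
\(\mathcal A\subseteq[\mu]^{\leq\nu}\) of size less than \(\theta\) such that every subset
of \(\mu\) of size at most \(\aleph_1\) is covered by countably many members of
\(\mathcal A\).
\end{definition*}

\begin{maintheorem}
Let \(\theta\) be a tame singular cardinal with \(\cf(\theta)>\omega_1\). If
\(\MA_\kappa\) holds for all \(\kappa<\theta\), then \(\MA_\theta\) holds. The same is
true of Martin's axiom restricted to Knaster posets.
\end{maintheorem}

Tameness places no restriction on the continuum, and it can only fail in the presence of a
strong violation of the singular cardinal hypothesis, in its pcf form. The theorem
therefore completes the list of values that \(\m\) can be given by ccc forcing over a model
of GCH (corollary~\ref{cor:values}). It shows that \(\omega_1<\cf(\m)<\m\) has large
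cardinal strength, if it is consistent at all, and it excludes some values of \(\m\) in ZFC
alone (corollary~\ref{cor:zfc}). We have not been able to remove the hypothesis of tameness
for every \(\theta\), and we leave this as question~\ref{q:tame}.

The task is to show that a ccc poset of size \(\theta\) is \(\sigma\)-centred. Such a poset
splits into \(\cf(\theta)\) many smaller pieces, and each piece is a countable union of
centred sets. If these centred sets are regarded as single points, the result is a
structure of size less than \(\theta\), to which we would like to apply Martin's axiom. The
difficulty is that the new structure need not be ccc. Section~\ref{sec:complexes} sets up
language for this problem, and sections~\ref{sec:compress} and~\ref{sec:symmetric} show how
to choose the centred sets in a coordinated way. Section~\ref{sec:amalgam} carries out the
plan when the pieces interact only through a small common part.
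Section~\ref{sec:roots} derives the general case with the help of the additivity of
Lebesgue measure, and section~\ref{sec:values} draws the consequences for \(\m\).

\section{Complexes and networks}
\label{sec:complexes}

Until the end of section~\ref{sec:roots} we fix a singular cardinal \(\theta\) of cofinality
\(\lambda>\omega_1\) and a cardinal \(\nu\) witnessing that \(\theta\) is tame, and we assume
that \(\MA_\kappa(\text{Knaster})\) holds for all \(\kappa<\theta\). A set is \emph{small}
if it has size less than \(\theta\). In particular, \(\lambda\) and \(\nu\) are small, and so
is any union of fewer than \(\lambda\) many small sets.

Two consequences of Martin's axiom reach \(\theta\) for free, because the cardinal
characteristics governing them are regular.

\begin{lemma}
\label{lemma:free}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \(\MA_\theta\) holds for \(\sigma\)-centred posets.
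\item For any \(F\subseteq{}^\omega\omega\) of size at most \(\theta\) there is a function
\(\psi\) on \(\omega\), with \(|\psi(k)|\leq k+1\) for all \(k\), such that every \(f\in F\)
satisfies \(f(k)\in\psi(k)\) for all but finitely many \(k\).
\end{enumerate}
\end{lemma}

\begin{proof}
By Bell's theorem~\cite{Bell}, the first statement is equivalent to \(\mathfrak p>\theta\).
By Bartoszy\'nski's theorem~\cite{Bartoszynski}, the second is equivalent to the additivity
of the null ideal being greater than \(\theta\). Both of these characteristics are regular,
and \(\MA_\kappa\) for \(\sigma\)-linked posets makes them both greater than \(\kappa\)
(see~\cite{Blass} for all of this). Since \(\sigma\)-linked posets are Knaster, both are at
least \(\theta\), and being regular they cannot equal \(\theta\).
\end{proof}

Recall that a poset has \emph{precaliber \(\aleph_1\)} if every \(\omega_1\)-sequence of
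conditions has an uncountable centred subsequence. As in the work of Todor\v{c}evi\'c and
Veli\v{c}kovi\'c~\cite{TV}, it will be convenient to replace posets with families of finite
sets.

\begin{definition}
A \emph{complex} on a set \(Z\) is a nonempty family \(\cH\) of finite subsets of \(Z\),
called \emph{faces}, which is closed under subsets. We order \(\cH\) by reverse inclusion.
A subset of \(Z\) is \emph{homogeneous} if all of its finite subsets are faces, and two
subsets of \(Z\) are \emph{compatible} if their union is homogeneous. The complex is
\emph{good} if it has precaliber \(\aleph_1\) and \(|Z|\leq\theta\).
\end{definition}

A set of faces is centred exactly when its union is homogeneous. Thus \(\cH\) is
\(\sigma\)-centred if and only if there are countably many homogeneous sets such that each
face is contained in one of them. The next lemma is standard; its first part is the argument
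of Hajnal and Juh\'asz~\cite{HJ}.

\begin{lemma}
\label{lemma:small}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every good complex on a small set is \(\sigma\)-centred.
\item If every good complex is \(\sigma\)-centred, then \(\MA_\theta(\textup{Knaster})\)
holds.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the finite-support product of countably many copies of the complex is Knaster. For
each face, the conditions which contain it on some coordinate are dense. A filter meeting
these dense sets gives the required countable family of homogeneous sets.

For (2), let \(\bP\) be Knaster. We first note that it has precaliber \(\aleph_1\). Given
conditions \(p_\zeta\) for \(\zeta<\omega_1\), the ccc gives a \(p\) all of whose extensions
are compatible with \(p_\zeta\) for uncountably many \(\zeta\). For each
\(\alpha<\omega_1\), the conditions extending some \(p_\zeta\) with \(\zeta\geq\alpha\) are
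dense below \(p\), and a filter meeting these sets contains \(p_\zeta\) for uncountably many
\(\zeta\).

Now let \(D_\alpha\), for \(\alpha<\theta\), be dense subsets of \(\bP\) and take an
elementary substructure \(\bP'\) of \(\langle\bP,\leq,D_\alpha\rangle_{\alpha<\theta}\) of
size at most \(\theta\). The finite subsets of \(\bP'\) which have a lower bound form a good
complex. By hypothesis it is \(\sigma\)-centred, and hence so is \(\bP'\).
Lemma~\ref{lemma:free} gives a filter on \(\bP'\) meeting every \(D_\alpha\), and this
generates the desired filter on \(\bP\).
\end{proof}

When we cover a part of a complex by homogeneous sets, we shall need these to remember which
sets outside that part its faces were compatible with.

\begin{definition}
Let \(\cH\) be a complex on \(Z\), let \(X\subseteq Z\) and let \(\cG\) be a family of
subsets of \(Z\). The complex \(\Net(X,\cG)\), on the disjoint union of \(X\) and \(\cG\),
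consists of the pairs \((x,g)\) such that \(x\subseteq X\) is a face of \(\cH\) and \(g\) is
a finite subset of \(\cG\), each of whose members is compatible with \(x\).

A \emph{network for \(X\) against \(\cG\)} is a countable family \(\cN\) of homogeneous
subsets of \(X\) such that, for every \((x,g)\in\Net(X,\cG)\), some \(N\in\cN\) contains
\(x\) and is compatible with each member of \(g\).
\end{definition}

Note that the members of \(g\) are not required to be compatible with one another. The
terminology is borrowed from topology, where posets of this kind are used to obtain
countable networks from Martin's axiom (see~\cite{JSS}).

\begin{lemma}
\label{lemma:networks}
There is a network for \(X\) against \(\cG\) if and only if\/ \(\Net(X,\cG)\) is
\(\sigma\)-centred. If \(\cH\) is good and the members of \(\cG\) are finite, then
\(\Net(X,\cG)\) is good.
\end{lemma}

\begin{proof}
The homogeneous sets of \(\Net(X,\cG)\) are exactly the pairs \((N,\cG')\) in which
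\(N\subseteq X\) is homogeneous and compatible with each member of \(\cG'\subseteq\cG\).
This gives the first statement.

For the second, consider faces \((x_\zeta,\{y^i_\zeta;i<n\})\) for \(\zeta<\omega_1\), where
we may assume that \(n\) does not depend on \(\zeta\). Applying the precaliber of \(\cH\)
finitely many times, we pass to an uncountable subsequence for which
\(\bigcup_\zeta x_\zeta\) and each of the sets \(\bigcup_\zeta(x_\zeta\cup y^i_\zeta)\) is
homogeneous. This subsequence is centred.
\end{proof}

This argument is not available when the members of \(\cG\) are infinite, and most of our
work goes into producing families of infinite sets for which the conclusion still holds. The
auxiliary complexes used for this purpose will all have the following shape.

\begin{definition}
A complex is an \emph{amalgam} if its underlying set is partitioned into a small set \(E\),
the \emph{base}, and any number of small sets \(Z_i\), the \emph{sides}, in such a way that
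a finite set \(a\) is a face whenever \(a\cap E\) and all of the sets \(a\cap(E\cup Z_i)\)
are faces.
\end{definition}

\section{Compressing many sets into one}
\label{sec:compress}

Suppose that we wish to choose generic subsets of a large number of sets of size \(\nu\).
If these sets are the ranges of functions \(\varphi\) defined on \(\nu\), we might economize
by choosing one generic \(W\subseteq\nu\) and using its images \(\varphi[W]\). This asks too
much of \(W\), since each of its elements then makes a commitment in every one of the sets.
The lemma of this section shows that the idea does work if each \(\varphi\) is first
restricted to suitable subsets of \(\nu\).

Throughout the section we fix
\begin{itemize}
\item a good complex \(\cH\) on \(Z\) and a small set \(X\subseteq Z\);
\item a small set \(\Phi\) of partial functions from \(\nu\) to \(X\);
\item a set \(\Delta\subseteq\lambda\) and, for each \(\delta\in\Delta\), a small set
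\(Y_\delta\subseteq Z\) and a network \(\cK_\delta\) for \(Y_\delta\) against
\([X]^{<\omega}\).
\end{itemize}
We need countably many copies of each function and of each index, so let
\(P=\Phi\times\omega\) and \(D=\Delta\times\omega\). For \(p=(\varphi,n)\) we write
\(\varphi_p=\varphi\), and for \(d=(\delta,t)\) we write \(Y_d=Y_\delta\) and
\(\cK_d=\cK_\delta\). We regard \(\nu\), \(P\) and \(D\) as disjoint.

\begin{definition}
A \emph{linking} consists of sets \(S_p\subseteq\nu\), for \(p\in P\), and a relation
\(L\subseteq P\times D\). Given a linking and sets \(w\subseteq\nu\) and \(y\subseteq Y_d\),
we say that \(d\) \emph{accepts} \((w,y)\) if \(y\) is homogeneous and is compatible with
\(\varphi_p[w\cap S_p]\) for each \(p\) such that \((p,d)\in L\).
\end{definition}

Acceptance is preserved when any of the sets \(S_p\), \(L\), \(w\) or \(y\) is made smaller,
and any failure of acceptance is witnessed by finite subsets of them.

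\begin{lemma}
\label{lemma:compress}
Suppose either that \(\bigcup_{\delta\in\Delta}Y_\delta\) is small or that every good
amalgam is \(\sigma\)-centred. Then there are a linking and sets \(U_k\subseteq\nu\) and
\(T_{k,d}\subseteq Y_d\), for \(k<\omega\) and \(d\in D\), such that the following hold for
every finite \(w\subseteq\nu\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(y\) is finite and \(d\) accepts \((w,y)\), then there is a \(B\in\cK_d\) such
that \(y\subseteq B\) and \(d\) accepts \((w,B)\).
\item If \(y\) is finite and \(d\) accepts \((w,y)\), then there is a \(k\) such that
\(w\subseteq U_k\) and \(y\subseteq T_{k,d}\) and \(d\) accepts \((U_k,T_{k,d})\).
\item Let \(\varphi\in\Phi\) and, for \(i<n\), let \(\delta_i\in\Delta\) and
\(y_i\subseteq Y_{\delta_i}\) be such that \(\varphi[w]\cup y_i\) is a face. Then there are
\(p\in\{\varphi\}\times\omega\) and \(d_i\in\{\delta_i\}\times\omega\) such that
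\(w\subseteq S_p\) and, for each \(i\), we have \((p,d_i)\in L\) and \(d_i\) accepts
\((w,y_i)\).
\end{enumerate}
\end{lemma}

The lemma will be used twice, first under the former hypothesis, in order to prove the
latter, and then under the latter.

\begin{proof}
We approximate the required objects by finite sets of formal statements of the following six
types:
\begin{enumerate}[label=(\roman*)]
\item ``\(\xi\in S_p\)'', where \(\xi<\nu\) and \(p\in P\);
\item ``\((p,d)\in L\)'', where \(p\in P\) and \(d\in D\);
\item ``\(\xi\in U_k\)'', where \(\xi<\nu\) and \(k<\omega\);
\item ``\(z\in T_{k,d}\)'', where \(k<\omega\) and \(d\in D\) and \(z\in Y_d\);
\item a promise \(\langle d,k\rangle\), where \(d\in D\) and \(k<\omega\);
\item a promise \(\langle d,w,B\rangle\), where \(d\in D\) and \(w\in[\nu]^{<\omega}\) and
\(B\in\cK_d\).
\end{enumerate}
A set \(r\) of statements determines sets \(S^r_p\), \(L^r\), \(U^r_k\) and \(T^r_{k,d}\),
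consisting of just those elements which \(r\) declares to be in them. Say that \(r\)
\emph{keeps its promises} if, with respect to the linking it determines, \(d\) accepts
\((U^r_k,T^r_{k,d})\) whenever \(\langle d,k\rangle\in r\), and \(d\) accepts \((w,B)\)
whenever \(\langle d,w,B\rangle\in r\). The finite sets which keep their promises form a
complex \(\bQ\), whose homogeneous sets are all the sets which keep their promises.

This complex is an amalgam. There is one side for each pair \((k,d)\), consisting of the
statements ``\(z\in T_{k,d}\)'', and the remaining statements form the base. There are at
most \(\lambda\) many sides, so if \(\bigcup_\delta Y_\delta\) is small then the set of all
statements is small.

Let us check that \(\bQ\) has precaliber \(\aleph_1\). Let \(r_\zeta\in\bQ\) for
\(\zeta<\omega_1\), and let \(\supp(r_\zeta)\) be the finite set of elements of
\(\nu\cup P\cup D\) which occur in \(r_\zeta\) in the role of \(\xi\), \(p\), \(d\) or a
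member of \(w\). We may assume that these supports form a \(\Delta\)-system with root
\(\rho\). Enumerate each support, and let
\(\pi_{\zeta\eta}\colon\supp(r_\zeta)\to\supp(r_\eta)\) match the enumerations. After
thinning out we may assume that these maps are bijections, that they fix \(\rho\) pointwise
and respect \(\nu\), \(P\) and \(D\), and that they carry the statements of types (i), (ii),
(iii) and (v) in \(r_\zeta\) onto those in \(r_\eta\), without changing \(k\). Since each
\(\cK_d\) is countable, we may also assume that
\[
d\in\rho\text{ and }\langle d,w,B\rangle\in r_\zeta
\quad\Longrightarrow\quad
\langle d,\pi_{\zeta\eta}[w],B\rangle\in r_\eta .
\]
Each promise \(\langle d,k\rangle\in r_\zeta\) gives finitely many faces of \(\cH\), namely
\(T^{r_\zeta}_{k,d}\) and the sets
\[
f^\zeta_{k,d,p}=\varphi_p\bigl[U^{r_\zeta}_k\cap S^{r_\zeta}_p\bigr]\cup T^{r_\zeta}_{k,d}
\qquad\text{for }(p,d)\in L^{r_\zeta}.
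\]
The maps \(\pi_{\zeta\eta}\) match these faces up by acting on the indices \(d\) and \(p\).
Using the precaliber of \(\cH\) finitely many times, we may finally assume that the union of
each family of matching faces is homogeneous.

We claim that \(r=\bigcup_\zeta r_\zeta\) keeps its promises. We shall repeatedly use the
following observation.
\begin{quote}
\((\ast)\) If a statement of type (i), (ii), (iii) or (v) belongs to \(r\) and its support
is contained in \(\supp(r_\zeta)\), then it belongs to \(r_\zeta\).
\end{quote}
Indeed, if it comes from some other \(r_\eta\), then its support lies in the root and it is
fixed by \(\pi_{\eta\zeta}\).

First let \(\langle d,w,B\rangle\in r_\zeta\). The set \(B\) is homogeneous, so suppose that
\((p,d)\in L^{r_\eta}\) for some \(\eta\); we must show that \(\varphi_p[w\cap S^r_p]\) is
compatible with \(B\). If \(p\in\supp(r_\zeta)\), then \((\ast)\) gives
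\((p,d)\in L^{r_\zeta}\) and \(w\cap S^r_p=w\cap S^{r_\zeta}_p\), and we are done because
\(r_\zeta\) keeps its promises. Otherwise \(\eta\neq\zeta\), so \(d\in\rho\), and
\(p\notin\rho\), so \(S^r_p=S^{r_\eta}_p\). The set \(w\cap S^r_p\) therefore lies in the
root, and is contained in \(\pi_{\zeta\eta}[w]\cap S^{r_\eta}_p\). We are done because
\(r_\eta\) keeps its promise \(\langle d,\pi_{\zeta\eta}[w],B\rangle\).

Next let \(\langle d,k\rangle\in r\). If \(d\notin\rho\), then \(T^r_{k,d}\) comes from a
single \(r_\zeta\), and if \(d\in\rho\), then it is the union of the matching faces
\(T^{r_\eta}_{k,d}\). In both cases it is homogeneous. Suppose that
\((p,d)\in L^{r_\zeta}\). By \((\ast)\) we have \(\langle d,k\rangle\in r_\zeta\), and also
\[
U^r_k\cap S^r_p=
\begin{cases}
U^{r_\zeta}_k\cap S^{r_\zeta}_p & \text{if } p\notin\rho,\\[2pt]
\bigcup_\eta\bigl(U^{r_\eta}_k\cap S^{r_\eta}_p\bigr) & \text{if } p\in\rho.
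\end{cases}
\]
In every case, then, \(\varphi_p[U^r_k\cap S^r_p]\cup T^r_{k,d}\) is contained in the union
of the faces matching \(f^\zeta_{k,d,p}\), which is homogeneous. This proves the claim.

It follows that \(\bQ\) is \(\sigma\)-centred, either by lemma~\ref{lemma:small} or by the
hypothesis on amalgams. By lemma~\ref{lemma:free} we can meet any \(\theta\) many dense
subsets of \(\bQ\) by a filter, and the union of that filter will determine our objects.
There are at most \(\theta\) many instances of (a), (b) and (c), so it is enough to see that
each can be secured by a dense set. Fix \(r\in\bQ\).

Consider an instance \(d,w,y\) of (a) and (b). If \(d\) does not accept \((w,y)\) according
to \(r\), then it does not according to any larger set, and there is nothing to do. Otherwise
\(y\) is a face which is compatible with each of the finitely many sets
\(\varphi_p[w\cap S^r_p]\) for \((p,d)\in L^r\). Since \(\cK_d\) is a network, some
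\(B\in\cK_d\) contains \(y\) and is compatible with each of them. We add the promise
\(\langle d,w,B\rangle\), securing (a). We then take a \(k\) not occurring in \(r\), put
\(w\) into \(U_k\) and \(y\) into \(T_{k,d}\), and add the promise \(\langle d,k\rangle\),
securing (b).

For an instance of (c), choose \(p\in\{\varphi\}\times\omega\) and distinct
\(d_i\in\{\delta_i\}\times\omega\), none of which occur in \(r\). Choose
\(B_i\in\cK_{\delta_i}\) containing \(y_i\) and compatible with \(\varphi[w]\). Put \(w\)
into \(S_p\), put the pairs \((p,d_i)\) into \(L\), and add the promises
\(\langle d_i,w,B_i\rangle\). The old promises are unaffected and the new ones are kept, so
this is a condition, and it secures the given instance.
\end{proof}

\section{Making networks symmetric}
\label{sec:symmetric}

We can now improve a sequence of networks against finite sets so that there are, in turn,
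networks against the members of the improved ones.

\begin{theorem}
\label{thm:symmetric}
Let \(\cH\) be a good complex on \(Z\), let \(X_j\) and \(Y_\delta\), for
\(j,\delta<\lambda\), be small subsets of \(Z\), and let \(R\subseteq\lambda\times\lambda\).
Suppose that each \(Y_\delta\) has a network against
\[
\cX_\delta=\bigcup\bigl\{[X_j]^{<\omega};\ (j,\delta)\in R\bigr\}.
\]
Suppose also either that \(\bigcup_\delta Y_\delta\) is small or that every good amalgam is
\(\sigma\)-centred. Then there are networks \(\cG_\delta\) for \(Y_\delta\) against
\(\cX_\delta\) such that each \(X_j\) has a network against
\[
\cG^j=\bigcup\bigl\{\cG_\delta;\ (j,\delta)\in R\bigr\}.
\]
\end{theorem}

The obvious attempt is to add the networks for the \(X_j\) and the \(Y_\delta\) all at once,
but the sizes of the \(X_j\) may be unbounded in \(\theta\). We therefore add only countably
many subsets of \(\nu\) for each \(j\). Through lemma~\ref{lemma:compress} these will take
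care of many subsets of \(X_j\) of size at most \(\nu\), and by tameness that will be enough
to verify that \(\Net(X_j,\cG^j)\) is good. This is the only place where tameness is used.

\begin{proof}
Fix networks \(\cK_\delta\) for \(Y_\delta\) against \(\cX_\delta\). For each \(j\) take a
small family of subsets of \(X_j\) as in the definition of tameness, close it under finite
unions, and write each of its members as the range of a partial function on \(\nu\). Let
\(\Phi_j\) be the set of these functions. Then every finite subset of \(X_j\) is contained in
the range of some \(\varphi\in\Phi_j\), and any \(\omega_1\)-sequence of finite subsets of
\(X_j\) has uncountably many terms contained in the range of a single \(\varphi\in\Phi_j\).

For each \(j\) apply lemma~\ref{lemma:compress} to \(X_j\) and \(\Phi_j\), with
\(\Delta=\{\delta;(j,\delta)\in R\}\) and with the networks \(\cK_\delta\). We obtain sets
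\(S^j_p\), \(L^j\), \(U^j_k\) and \(T^j_{k,d}\), and we speak of \(j\)-acceptance for the
resulting linking. It is important that the networks \(\cK_\delta\) do not depend on \(j\).

We now consider statements of three types:
\begin{itemize}
\item ``\(\xi\in W_{j,s}\)'', where \(\xi<\nu\) and \(j<\lambda\) and \(s<\omega\);
\item ``\(z\in G_{\delta,l}\)'', where \(\delta<\lambda\) and \(l<\omega\) and
\(z\in Y_\delta\);
\item a promise \(\langle j,s,\delta,l,t\rangle\), where \((j,\delta)\in R\) and
\(s,l,t<\omega\).
\end{itemize}
Let \(\bR\) be the complex of finite sets \(r\) of statements such that every
\(G^r_{\delta,l}\) is homogeneous and, for each promise
\(\langle j,s,\delta,l,t\rangle\in r\), the pair \((W^r_{j,s},G^r_{\delta,l})\) is
\(j\)-accepted by \((\delta,t)\). As before, the homogeneous sets of \(\bR\) are described by
the same requirements. The complex is an amalgam, with one side for the statements about
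each \(G_{\delta,l}\), and its underlying set is small if \(\bigcup_\delta Y_\delta\) is.

To see that \(\bR\) has precaliber \(\aleph_1\), let \(r_\zeta\in\bR\) for
\(\zeta<\omega_1\). For each promise \(\langle j,s,\delta,l,t\rangle\in r_\zeta\) choose
witnesses \(B\in\cK_\delta\) and \(k<\omega\) for clauses (a) and (b) of
lemma~\ref{lemma:compress}, applied to \(d=(\delta,t)\) and the pair
\((W^{r_\zeta}_{j,s},G^{r_\zeta}_{\delta,l})\). Regard the indices \(j\) and \(\delta\) as
coming from two disjoint copies of \(\lambda\). We may assume that the sets of indices
occurring in the \(r_\zeta\) form a \(\Delta\)-system with root \(\rho\). We may further
assume that any two of these sets are matched by a bijection which fixes \(\rho\) and carries
promises onto promises, preserving \(s\), \(l\), \(t\) and the witness \(k\), and also the
witness \(B\) when \(\delta\in\rho\). Finally, we may assume that the same finitely many
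\(l\) occur in each \(r_\zeta\) and, by the precaliber of \(\cH\), that
\(\bigcup_\zeta G^{r_\zeta}_{\delta,l}\) is homogeneous whenever \(\delta\in\rho\).

Let \(r=\bigcup_\zeta r_\zeta\). All the sets \(G^r_{\delta,l}\) are homogeneous. Consider a
promise \(\langle j,s,\delta,l,t\rangle\in r_\zeta\) with witnesses \(B\) and \(k\), and let
\(d=(\delta,t)\).

If \(j\notin\rho\), then \(W^r_{j,s}=W^{r_\zeta}_{j,s}\). We also have
\(G^r_{\delta,l}\subseteq B\): either \(\delta\notin\rho\) and only \(r_\zeta\) contributes
to this set, or \(\delta\in\rho\) and every \(r_\eta\) has a matching promise with the same
\(\delta\), \(l\) and \(B\). The promise is therefore kept, by the choice of \(B\).

If \(j\in\rho\), then every \(r_\eta\) has a matching promise with the same \(j\), \(s\) and
\(k\), so \(W^r_{j,s}\subseteq U^j_k\). We also have \(G^r_{\delta,l}\subseteq T^j_{k,d}\):
either only \(r_\zeta\) contributes to this set, or \(\delta\in\rho\) and all the matching
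promises are identical. The promise is therefore kept, by the choice of \(k\).

Thus \(\bR\) is good, and so it is \(\sigma\)-centred under either of our hypotheses. To
describe the dense sets we need, suppose that \(r\in\bR\), that \(\varphi\in\Phi_j\) and
\(w\subseteq\nu\) is finite, and that \(\varphi[w]\) is compatible with each of
\(G^r_{\delta_0,l_0},\dots,G^r_{\delta_{n-1},l_{n-1}}\), where \(n\geq1\) and
\((j,\delta_i)\in R\). Apply clause (c) of lemma~\ref{lemma:compress} to get
\(p\in\{\varphi\}\times\omega\) and \(d_i=(\delta_i,t_i)\). Choose an \(s\) not occurring in
\(r\), put \(w\) into \(W_{j,s}\) and add the promises
\(\langle j,s,\delta_i,l_i,t_i\rangle\). This gives a condition, and in any homogeneous set
extending it
\begin{equation}
\label{eq:attach}
\varphi\bigl[W_{j,s}\cap S^j_p\bigr]\text{ contains }\varphi[w]
\text{ and is compatible with each }G_{\delta_i,l_i}.
\end{equation}
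We call this \emph{attaching} \((\varphi,w)\) to the sets \(G_{\delta_i,l_i}\). Note that it
does not enlarge any \(G^r_{\delta,l}\).

By lemma~\ref{lemma:free} there is a filter on \(\bR\) whose union has the following two
properties, each of which asks for at most \(\theta\) many dense sets to be met.
\begin{enumerate}[label=(\Alph*)]
\item For every \((y,g)\in\Net(Y_\delta,\cX_\delta)\) there is an \(l\) such that
\(G_{\delta,l}\) contains \(y\) and is compatible with each member of \(g\).
\item Whenever \(\varphi\in\Phi_j\), the set \(w\) is finite and \(\varphi[w]\) is compatible
with each of \(G_{\delta_0,l_0},\dots,G_{\delta_{n-1},l_{n-1}}\), where \(n\geq1\) and
\((j,\delta_i)\in R\), there are \(s<\omega\) and \(p\in\{\varphi\}\times\omega\)
satisfying~\eqref{eq:attach}.
\end{enumerate}
To secure an instance of (A) below a given condition, we take an unused \(l\), put \(y\)
into \(G_{\delta,l}\), write each member of \(g\) in the form \(\varphi[w]\) and attach these
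one at a time. For an instance of (B), either the given condition already makes
\(\varphi[w]\) incompatible with one of the sets \(G_{\delta_i,l_i}\), or we can attach
\((\varphi,w)\) to all of them.

By (A), the family \(\cG_\delta=\{G_{\delta,l};l<\omega\}\) is a network for \(Y_\delta\)
against \(\cX_\delta\). Since \(X_j\) and \(\cG^j\) are small, lemmas~\ref{lemma:small}
and~\ref{lemma:networks} leave us only to show that \(\Net(X_j,\cG^j)\) has precaliber
\(\aleph_1\). Let \((x_\zeta,g_\zeta)\), for \(\zeta<\omega_1\), be faces of this complex. If
uncountably many \(g_\zeta\) are empty we use the precaliber of \(\cH\), so assume that none
are. We may also assume that all the \(x_\zeta\) lie in the range of a single
\(\varphi\in\Phi_j\). By (B), for each \(\zeta\) one of the sets
\(\varphi[W_{j,s}\cap S^j_p]\) contains \(x_\zeta\) and is compatible with each member of
\(g_\zeta\). There are only countably many choices of \(s\) and
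\(p\in\{\varphi\}\times\omega\), so the same set works for uncountably many \(\zeta\), and
the corresponding faces are centred.
\end{proof}

\section{Amalgamating over a small base}
\label{sec:amalgam}

We are ready to carry out the plan from the introduction for amalgams. So far we have not
needed the assumption that \(\lambda>\omega_1\). It enters now, through the fact that any
\(\aleph_1\) many indices are bounded below \(\lambda\).

\begin{theorem}
\label{thm:amalgam}
Every good amalgam is \(\sigma\)-centred.
\end{theorem}

\begin{proof}
Let \(\cH\) be a good amalgam with base \(E\). There are at most \(\theta\) many nonempty
sides, so we can divide them into \(\lambda\) many small classes, in each of which the sizes
of the sides are bounded below \(\theta\). Merging the sides in each class, we may assume
that the sides are \(Z_j\) for \(j<\lambda\).

We apply theorem~\ref{thm:symmetric} with \(X_j=Z_j\) and \(Y_\delta=E\) and
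\(R=\{(j,\delta);j\leq\delta\}\). Each \(\cX_\delta\) is a small family of finite sets, so
\(E\) has a network against it by lemmas~\ref{lemma:small} and~\ref{lemma:networks}, and
\(\bigcup_\delta Y_\delta=E\) is small. We obtain networks \(\cG_\delta\) for \(E\) against
\(\bigcup_{j\leq\delta}[Z_j]^{<\omega}\) such that each complex \(\Net(Z_j,\cG^j)\) is
\(\sigma\)-centred, where \(\cG^j=\bigcup_{\delta\geq j}\cG_\delta\).

Fix \(j\). A filter on the finite-support product of countably many copies of
\(\Net(Z_j,\cG^j)\) gives homogeneous sets \(F_{j,k}\subseteq Z_j\) for \(k<\omega\), and
\(F_{j,k}\) is compatible with every member of \(\cG^j\) which the filter places on the
\(k\)th coordinate. By lemma~\ref{lemma:free} we can arrange the following.
\begin{enumerate}[label=(\arabic*)]
\item For every face \(a\subseteq E\cup Z_j\) there is a \(k\) such that \(F_{j,k}\) contains
\(a\cap Z_j\) and is compatible with \(a\cap E\).
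\item If a finite set \(e\subseteq E\) is compatible with \(F_{j,k}\) and
\(j\leq\gamma<\lambda\), then some \(G\in\cG_\gamma\) contains \(e\) and is compatible with
\(F_{j,k}\).
\end{enumerate}
For (1), choose \(G\in\cG_j\) containing \(a\cap E\) and compatible with \(a\cap Z_j\), and
place \((a\cap Z_j,\{G\})\) on an unused coordinate. For (2), let \((x,g)\) be the \(k\)th
coordinate of a given condition. If \(x\) is not compatible with \(e\), then \(F_{j,k}\) will
not be either. If it is, then some \(G\in\cG_\gamma\) contains \(e\) and is compatible with
\(x\), and we add \(G\) to \(g\).

We now treat the sets \(F_{j,k}\) as points. Let \(\cH'\) be the complex, on the disjoint
union of \(E\) and \(\lambda\times\omega\), of all pairs \((e,h)\) such that \(e\subseteq E\)
is a face of \(\cH\) and \(h\) is a finite partial function from \(\lambda\) to \(\omega\)
with \(F_{j,h(j)}\) compatible with \(e\) for each \(j\in\dom(h)\).

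We claim that \(\cH'\) has precaliber \(\aleph_1\). Given faces \((e_\zeta,h_\zeta)\) for
\(\zeta<\omega_1\), there is a \(\gamma<\lambda\) above all the sets \(\dom(h_\zeta)\),
because \(\lambda\) is regular and greater than \(\omega_1\). By (2), and since
\(\cG_\gamma\) is a network, for each \(\zeta\) there is an intersection of finitely many
(and at least one) members of \(\cG_\gamma\) which contains \(e_\zeta\) and is compatible
with every \(F_{j,h_\zeta(j)}\). There are only countably many such intersections, and they
are all homogeneous. We may thus assume that the same one works for every \(\zeta\) and, by
the \(\Delta\)-system lemma, that \(\bigcup_\zeta h_\zeta\) is a function. The faces
\((e_\zeta,h_\zeta)\) are then centred.

The underlying set of \(\cH'\) is small, so \(\cH'\) is \(\sigma\)-centred. Let
\((B_n,h_n)\), for \(n<\omega\), be homogeneous sets witnessing this and let
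\[
H_n=B_n\cup\bigcup\bigl\{F_{j,h_n(j)};\ j\in\dom(h_n)\bigr\}.
\]
The intersection of \(H_n\) with each \(E\cup Z_j\) is homogeneous for \(\cH\), and so
\(H_n\) is homogeneous, since \(\cH\) is an amalgam. If \(a\) is any face of \(\cH\), then
(1) gives a face \((a\cap E,h)\) of \(\cH'\) such that \(a\cap Z_j\subseteq F_{j,h(j)}\)
whenever \(a\) meets \(Z_j\). This face is contained in some \((B_n,h_n)\), and then
\(a\subseteq H_n\).
\end{proof}

If \(\lambda\) were equal to \(\omega_1\), the domains of the functions \(h_\zeta\) could be
cofinal in \(\lambda\), and there would be no single network \(\cG_\gamma\) to which to
appeal. This is where the argument stops short of contradicting Kunen's theorem.

\section{Extracting square roots}
\label{sec:roots}

In a general complex any finite number of pieces may interact. Our methods deal directly
only with two at a time, which suggests that they should prove a good complex to be
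\(\sigma\)-linked. We need the following sharper statement, in which the linked sets are
again good complexes, so that the construction can be repeated.

\begin{lemma}
\label{lemma:roots}
Every good complex \(\cH\) is the union of good complexes \(\cH_n\), for \(n<\omega\), such
that the union of any two faces of the same \(\cH_n\) is a face of \(\cH\).
\end{lemma}

\begin{proof}
Write the underlying set \(Z\) as the union of an increasing sequence of small sets \(Z_j\),
for \(j<\lambda\). The complex \(\Net(Z_\delta,[Z]^{<\omega})\) is good, by
lemma~\ref{lemma:networks}, and it is an amalgam with base \(Z_\delta\) and one-element
sides. By theorem~\ref{thm:amalgam} it is \(\sigma\)-centred, so \(Z_\delta\) has a network
against \([Z]^{<\omega}\). Theorem~\ref{thm:amalgam} also lets us apply
theorem~\ref{thm:symmetric} with \(X_j=Y_j=Z_j\) and \(R=\lambda\times\lambda\). We obtain
networks \(\cG_\delta\) for \(Z_\delta\) against \([Z]^{<\omega}\), and networks \(\cN_j\)
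for \(Z_j\) against \(\cG=\bigcup_\delta\cG_\delta\).

Consider sets \(r\) consisting of members of \(\cG\) and of statements ``\(z\in A_{j,l}\)'',
where \(j<\lambda\) and \(l<\omega\) and \(z\in Z_j\). Call the sets \(A^r_{j,l}\) the
\emph{slices} of \(r\). Let \(\bS\) be the complex of those finite \(r\) whose slices are all
homogeneous and compatible with each member of \(r\cap\cG\). This is an amalgam, with base
\(\cG\) and one side for each slice.

To check its precaliber, let \(r_\zeta\in\bS\) for \(\zeta<\omega_1\) and fix a
\(\gamma<\lambda\) above all the indices \(j\) occurring in them. For each nonempty slice of
\(r_\zeta\) choose a member of \(\cN_\gamma\) which contains it and is compatible with each
member of \(r_\zeta\cap\cG\). We may assume that the same finite subfamily
\(\cN\subseteq\cN_\gamma\) is chosen for every \(\zeta\), that the sets of indices \((j,l)\)
of nonempty slices form a \(\Delta\)-system, and that the choices for an index in the root do
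not depend on \(\zeta\). Then each nonempty slice of \(\bigcup_\zeta r_\zeta\) is contained
in a member of \(\cN\), and every member of \(\cN\) is compatible with every member of
\(\cG\) occurring in any \(r_\zeta\). So \(\bigcup_\zeta r_\zeta\) is homogeneous. By
theorem~\ref{thm:amalgam}, the complex \(\bS\) is \(\sigma\)-centred.

Say that \(r\) \emph{holds} a finite set \(a\) if \(a\) is contained both in a slice of \(r\)
and in a member of \(r\cap\cG\). Say that it holds \(a\) \emph{at \(\gamma\)} if the slice
can be taken to be some \(A^r_{\gamma,l}\) and the member of \(r\cap\cG\) can be taken from
\(\cG_\gamma\). Applying lemma~\ref{lemma:free} to the finite-support product of countably
many copies of \(\bS\), we find homogeneous sets \(r_n\) for \(\bS\) such that
\begin{enumerate}[label=(\arabic*)]
\item every face of \(\cH\) is held by some \(r_n\);
\item if \(r_n\) holds \(a\) and \(a\subseteq Z_\gamma\), then \(r_n\) holds \(a\) at
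\(\gamma\).
\end{enumerate}
Let us verify that the corresponding sets are dense. For (1), take a \(\gamma\) with
\(a\subseteq Z_\gamma\) and a \(G\in\cG_\gamma\) containing \(a\), and place on an unused
coordinate the condition consisting of \(G\) and the slice \(A_{\gamma,0}=a\). For (2), if no
extension of the \(n\)th coordinate of a given condition holds \(a\), there is nothing to do.
Otherwise pass to an extension \(r\) which does. Since \(a\) is contained in a slice of
\(r\), it is compatible with each member of \(r\cap\cG\), so we may add \(a\) as a new slice
\(A_{\gamma,l}\). Since \(a\) is contained in a member of \(r\cap\cG\), it is compatible with
each slice, so some \(G\in\cG_\gamma\) contains \(a\) and is compatible with each slice.
After adding this \(G\) the condition holds \(a\) at \(\gamma\).

Let \(\cH_n\) consist of the empty set and the sets held by \(r_n\). This is a subcomplex of
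\(\cH\), and \(\cH=\bigcup_n\cH_n\) by (1). If \(r_n\) holds \(a\) and \(b\), then \(a\) lies
in a slice of \(r_n\) and \(b\) lies in a member of \(r_n\cap\cG\), so \(a\cup b\in\cH\).
Finally, any \(\aleph_1\) many nonempty faces of \(\cH_n\) are contained in a single
\(Z_\gamma\). By (2), each of them lies in one of the countably many sets
\(A^{r_n}_{\gamma,l}\cap G\), where \(l<\omega\) and \(G\in r_n\cap\cG_\gamma\). These sets
are homogeneous for \(\cH_n\), so \(\cH_n\) has precaliber \(\aleph_1\).
\end{proof}

Repeating the lemma produces a tree of complexes, and each face follows a branch through it.
The tree is infinitely branching, but the additivity of measure lets us confine all of these
branches to countably many subtrees which branch very slowly.

\begin{theorem}
\label{thm:centred}
Every good complex is \(\sigma\)-centred.
\end{theorem}

\begin{proof}
By \(k\) rounds of lemma~\ref{lemma:roots}, any good complex is a countable union of good
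complexes such that the union of any \(2^k\) faces of one of them is a face of the original.
Given a good complex \(\cH\), we can therefore build good complexes \(\cH_s\), for
\(s\in{}^{<\omega}\omega\), such that
\begin{itemize}
\item \(\cH_\emptyset=\cH\) and \(\cH_s=\bigcup_n\cH_{s^\frown n}\);
\item if \(t\) is nonempty and \(t^-\) is its immediate predecessor, then the union of at
most \(|t|+1\) many faces of \(\cH_t\) is a face of \(\cH_{t^-}\).
\end{itemize}
For each \(a\in\cH\) choose \(f_a\in{}^\omega\omega\) such that \(a\in\cH_{f_a\rest k}\) for
all \(k\). Let \(\psi\) be given by lemma~\ref{lemma:free} for these functions and, for
nonempty \(s\), let
\[
C_s=\bigl\{a\in\cH;\ s\subseteq f_a\text{ and }f_a(k)\in\psi(k)\text{ for all }k\geq|s|\bigr\}.
\]
These countably many sets cover \(\cH\), and we show that each of them is centred.

Let \(A\subseteq C_s\) be finite and, for \(t\supseteq s\), let
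\(u_t=\bigcup\{a\in A;\ t\subseteq f_a\}\). We prove that \(u_t\in\cH_{t^-}\) by downward
induction on \(|t|\). If \(|t|\geq|A|\), then \(u_t\) is a union of at most \(|t|\) many
faces of \(\cH_t\), so it is a face of \(\cH_{t^-}\). For shorter \(t\) we have
\[
u_t=\bigcup\bigl\{u_{t^\frown n};\ n\in\psi(|t|)\bigr\},
\]
and by the induction hypothesis this is a union of at most \(|t|+1\) many faces of
\(\cH_t\), so again it is a face of \(\cH_{t^-}\). Taking \(t=s\) gives
\(\bigcup A\in\cH_{s^-}\subseteq\cH\).
\end{proof}

\begin{proof}[Proof of the main theorem]
For Knaster posets the result follows from theorem~\ref{thm:centred} and
lemma~\ref{lemma:small}. If the full \(\MA_\kappa\) holds for all \(\kappa<\theta\), then in
particular \(\MA_{\aleph_1}\) holds. The argument in lemma~\ref{lemma:small} then shows that
every ccc poset has precaliber \(\aleph_1\) and is therefore Knaster, so
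\(\MA_\theta(\text{Knaster})\) is all of \(\MA_\theta\).
\end{proof}

\section{The possible values of the Martin number}
\label{sec:values}

We now drop the standing assumptions and ask when a cardinal is tame. In Shelah's notation,
the least size of a family \(\mathcal A\) as in the definition of tameness is
\(\cov(\mu,\nu^+,\aleph_2,\aleph_1)\). We use two of his theorems about the pseudopower
function \(\pp\). The first, a case of the cov vs.\ pp theorem~\cite[II.5.4]{Shelah}, is that
\begin{equation}
\label{eq:cov}
\cov(\mu,\nu^+,\aleph_2,\aleph_1)\leq
\mu+\sup\bigl\{\pp(\mu');\ \nu<\mu'\leq\mu\text{ and }\cf(\mu')=\omega_1\bigr\}
\end{equation}
for all cardinals \(\aleph_1\leq\nu<\mu\). The second~\cite[chapter~IX]{Shelah} is that
\(\pp(\aleph_\alpha)<\aleph_{|\alpha|^{+4}}\) whenever \(\alpha<\aleph_\alpha\) is a limit
ordinal. We also recall \emph{Shelah's weak hypothesis}, in the form which states that for
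every cardinal \(\chi\) there are at most countably many singular \(\mu<\chi\) with
\(\pp(\mu)\geq\chi\).

\begin{proposition}
\label{prop:tame}
A singular cardinal \(\theta\) with \(\cf(\theta)>\omega_1\) is tame in each of the following
cases.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The universe is a ccc forcing extension of a model of GCH.
\item \(0^\sharp\) does not exist.
\item Shelah's weak hypothesis holds.
\item \(\theta=\aleph_\delta\) for some limit cardinal \(\delta<\theta\).
\end{enumerate}
\end{proposition}

\begin{proof}
In the first two cases there is an inner model \(W\) of GCH such that every set of ordinals
of size at most \(\aleph_1\) is covered by a set in \(W\) of size at most \(\aleph_1\). In
(1) this is the ground model, and in (2) it is \(L\), by Jensen's covering
theorem~\cite{DJ}. An infinite cardinal \(\mu<\theta\) has at most \(\mu^+<\theta\) many
subsets in \(W\), so \(\nu=\aleph_1\) witnesses tameness.

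For the other two cases suppose that \(\theta\) is not tame. By~\eqref{eq:cov}, for every
uncountable \(\nu<\theta\) there is a \(\mu\) with \(\nu<\mu<\theta\) and
\begin{equation}
\label{eq:wild}
\sup\bigl\{\pp(\mu');\ \nu<\mu'\leq\mu\text{ and }\cf(\mu')=\omega_1\bigr\}\geq\theta .
\end{equation}
As \(\cf(\theta)>\omega_1\), we can choose \(\omega_1\) many disjoint intervals \((\nu,\mu]\)
of this kind, and a cardinal \(\chi<\theta\) above all of them. Each interval contains a
singular \(\mu'\) with \(\pp(\mu')\geq\chi\), contrary to (3).

In case (4) take \(\nu=\delta\) and let \(\mu=\aleph_\beta\) satisfy~\eqref{eq:wild}. Every
singular \(\aleph_\alpha\) in the interval \((\nu,\mu]\) has \(\alpha<\delta<\aleph_\alpha\),
so \(\pp(\aleph_\alpha)<\aleph_{|\beta|^{+4}}\). Since \(\delta\) is a limit cardinal above
\(\beta\), this bound is less than \(\theta\), which contradicts~\eqref{eq:wild}.
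\end{proof}

Together with the earlier results, this determines what ccc forcing over a model of GCH can
do.

\begin{corollary}
\label{cor:values}
Assume GCH and let \(\theta\) be an uncountable cardinal. There is a ccc forcing extension in
which \(\m=\theta\) if and only if \(\theta\) is regular or \(\cf(\theta)=\omega_1\).
\end{corollary}

\begin{proof}
If \(\theta\) is regular, the iteration of Solovay and Tennenbaum~\cite{ST} forces Martin's
axiom with \(\mathfrak c=\theta\), so \(\m=\theta\). If \(\theta\) is singular of cofinality
\(\omega_1\), the extension is Kunen's~\cite{Kunen}. Conversely, ccc forcing preserves
cofinalities. Countable cofinality is excluded by the theorem of Fremlin and Miller, and the
remaining singular cardinals by the main theorem and proposition~\ref{prop:tame}.
\end{proof}

With no assumption on the universe we obtain the following.

\begin{corollary}
\label{cor:zfc}
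If \(\omega_1<\cf(\m)<\m\), then \(0^\sharp\) exists and Shelah's weak hypothesis fails.
Moreover, \(\m\neq\aleph_\delta\) whenever \(\delta<\aleph_\delta\) is a limit cardinal of
cofinality greater than \(\omega_1\); for example, \(\m\neq\aleph_{\omega_{\omega_2}}\). The
same statements hold for the least cardinal at which Martin's axiom for Knaster posets fails.
\end{corollary}

\begin{proof}
By the main theorem, neither of these two cardinals can be a tame singular cardinal of
cofinality greater than \(\omega_1\). Now apply proposition~\ref{prop:tame}.
\end{proof}

Gitik~\cite{Gitik} has shown that Shelah's weak hypothesis can fail, relative to large
cardinals, so we cannot simply appeal to it in general. The smallest value that our results
leave undecided in ZFC is \(\aleph_{\omega_2}\). For this value the supremum
in~\eqref{eq:wild} is taken over at most \(\aleph_1\) many cardinals, and so
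\(\m=\aleph_{\omega_2}\) would require \(\pp(\aleph_\alpha)\geq\aleph_{\omega_2}\) for
unboundedly many \(\alpha<\omega_2\).

\begin{question}[open]
\label{q:tame}
Does the main theorem hold without the assumption of tameness? In other words, does ZFC
prove that \(\m\) is either regular or of cofinality \(\omega_1\)?
\end{question}

Our proof also depends on the fact that the chain conditions involved can be checked on sets
of size \(\aleph_1\). This is how we obtained the networks at the end of the proof of
theorem~\ref{thm:symmetric}. No such test is available for being \(\sigma\)-linked, so the
argument does not settle the matter for the fragment lying between Bell's theorem and ours.

\begin{question}[open]
Can Martin's axiom for \(\sigma\)-linked posets first fail at a tame singular cardinal of
cofinality greater than \(\omega_1\)?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bartoszynski}
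T.~Bartoszy\'nski, \emph{Additivity of measure implies additivity of category},
Trans. Amer. Math. Soc. \textbf{281} (1984), 209--213.

\bibitem{Bell}
M.~G. Bell, \emph{On the combinatorial principle \(P(\mathfrak c)\)},
Fund. Math. \textbf{114} (1981), 149--157.

\bibitem{Blass}
A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum},
Handbook of set theory, Springer, 2010, pp.~395--489.

\bibitem{DJ}
K.~J. Devlin and R.~B. Jensen, \emph{Marginalia to a theorem of Silver},
Logic Conference, Kiel 1974, Lecture Notes in Math., vol.~499, Springer, 1975, pp.~115--142.

\bibitem{Fremlin}
D.~H. Fremlin, \emph{Consequences of Martin's axiom},
Cambridge Tracts in Mathematics, vol.~84, Cambridge University Press, 1984.

\bibitem{Gitik}
M.~Gitik, \emph{Extender-based forcings with overlapping extenders and negations of the
Shelah weak hypothesis}, J. Math. Log. \textbf{20} (2020).

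\bibitem{Habic}
M.~E. Habi\v{c}, \emph{Joint Laver diamonds and grounded forcing axioms},
Ph.D. thesis, The City University of New York, 2017, arXiv:1705.04422.

\bibitem{HJ}
A.~Hajnal and I.~Juh\'asz, \emph{A consequence of Martin's axiom},
Indag. Math. \textbf{33} (1971), 457--463.

\bibitem{JSS}
I.~Juh\'asz, L.~Soukup, and Z.~Szentmikl\'ossy, \emph{What makes a space have large weight?},
Topology Appl. \textbf{57} (1994), 271--285.

\bibitem{Kunen}
K.~Kunen, \emph{Where MA first fails},
J. Symbolic Logic \textbf{53} (1988), 429--433.

\bibitem{Landver}
A.~Landver, \emph{Singular \(\sigma\)-dense trees},
J. Symbolic Logic \textbf{57} (1992), 1403--1416.

\bibitem{Shelah}
S.~Shelah, \emph{Cardinal arithmetic},
Oxford Logic Guides, vol.~29, Oxford University Press, 1994.

\bibitem{ST}
R.~M. Solovay and S.~Tennenbaum, \emph{Iterated Cohen extensions and Souslin's problem},
Ann. of Math. (2) \textbf{94} (1971), 201--245.

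\bibitem{TV}
S.~Todor\v{c}evi\'c and B.~Veli\v{c}kovi\'c, \emph{Martin's axiom and partitions},
Compositio Math. \textbf{63} (1987), 391--408.

\end{thebibliography}

\end{document}
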